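\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Zpic}[1]{\begin{tikzpicture}[baseline=-0.6ex,scale=0.5]
\draw[thick,->] (0,-1)--(0,1); \draw[thick,->] (1,-1)--(1,1);
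\node at (#1,0) {$*$};\end{tikzpicture}}

\begin{document}

\title[The punctured torus and the elliptic Hall algebra]{The Homflypt skein algebra of the punctured torus and the two-parameter elliptic Hall algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We impose one local relation, on two strands passing the puncture, in the Homflypt skein algebra of the once-punctured torus. We find a basis of the quotient and show that it is the elliptic Hall algebra of Burban and Schiffmann, with $q$ and $t$ independent and one central variable adjoined. The theorem of Morton and Samuelson for the closed torus is a specialization with $t=q$.

As a consequence, the skein algebra of the punctured torus surjects onto the whole elliptic Hall algebra. This proves Conjecture 1.3 of \cite{MS21}, and we also determine the kernel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
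\tableofcontents

\section{Introduction}

The elliptic Hall algebra depends on two parameters $q$ and $t$. Morton and Samuelson \cite{MS17} showed that when $t=q$ it is the skein algebra of the torus. In this paper we remove the restriction $t=q$ by allowing the torus a puncture. We first describe the skein algebra that we use, and then compare it with the Hall algebra.

\subsection{The skein algebra of the punctured torus}
Let $H(F)$ be the framed Homflypt skein algebra of an oriented surface $F$, over the ring
\[
R=\C[v^{\pm1},s^{\pm1},\{k\}^{-1}: k\geq1],\qquad \{k\}=s^k-s^{-k}.
\]
The unknot has the value $\delta=(v^{-1}-v)/\{1\}$. For a primitive vector $\xx\in\Z^2$ and $k\geq 1$, let $P_{k\xx}$ be the simple closed curve of class $\xx$ on the torus, decorated by the $k$th power sum. The main theorem of \cite{MS17} says that $H(T^2)$ is presented by these generators and the relations
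\begin{equation}\label{eq:closed}
[P_\xx,P_\yy]=\{\det(\xx,\yy)\}P_{\xx+\yy}.
\end{equation}

The elements $P_\xx$ also make sense on the punctured torus $\Sigma=T^2\setminus\{*\}$, whose skein algebra is much larger. Two parallel strands can pass the puncture in three ways:
\[
Z_0=\Zpic{-0.6}\ ,\qquad Z_1=\ \Zpic{0.5}\ ,\qquad Z_2=\ \Zpic{1.6}.
\]
Let $T$ be the positive crossing and $\e=(s-T)/(s+s^{-1})$ the antisymmetrizer on two strands. Let $t$ be a new variable, and put
\[
q=s^2,\qquad c=t/s.
\]
We write $\HH$ for the quotient of $H(\Sigma)[t^{\pm1}]$ by the \emph{puncture relation}
\begin{equation}\label{eq:puncture}
\e\,\bigl(c\,Z_0-(s+s^{-1})\,Z_1+c^{-1}Z_2\bigr)\,\e=0.
\end{equation}
When $t=q$ the three coefficients add up to zero, so the relation holds in the closed torus. The clockwise loop $L$ around the puncture is central, and the element
\begin{equation}\label{eq:b}
b=svL+t(1-sv\delta)
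\end{equation}
turns out to be invertible in $\HH$. Thus $\HH$ is an algebra over $K=R[t^{\pm1},b^{\pm1}]$.

To state the deformation of (\ref{eq:closed}), put $\kappa_r=s^r+s^{-r}-c^r-c^{-r}$, and for primitive $\xx$ define elements $\Theta_{k\xx}$ by
\begin{equation}\label{eq:Theta}
1+\kappa_1\sum_{k\geq1}\Theta_{k\xx}z^k=\exp\Bigl(\sum_{r\geq1}\frac{\kappa_r}{r}P_{r\xx}z^r\Bigr).
\end{equation}
Since $\kappa_1$ divides every $\kappa_r$, these are polynomials in the $P_{r\xx}$ over $R[t^{\pm1}]$. We prove the following (see Lemma \ref{lem:easy} and Theorem \ref{thm:theta}).

\begin{introthm}\label{intro:relations}
Let $\xx,\yy$ be a basis of $\Z^2$ and let $k\geq1$. In $\HH$ we have
\begin{align}
[P_{k\xx},P_{l\xx}]&=0 &&\text{for all } l\neq0,\label{eq:R1}\\
[P_{k\xx},P_\yy]&=\{k\det(\xx,\yy)\}P_{k\xx+\yy},\label{eq:R2}\\
[P_\yy,P_{k\xx-\yy}]&=\{1\}\Theta_{k\xx}&&\text{if }\det(\yy,\xx)=1.\label{eq:R3}
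\end{align}
\end{introthm}

Fix any total order on the primitive vectors. An \emph{ordered monomial} is a product $P_{k_1\xx_1}\cdots P_{k_r\xx_r}$ with $k_i\geq1$ and $\xx_1\leq\dots\leq\xx_r$ primitive. By (\ref{eq:R1}) there is one for each finite multiset of nonzero vectors. Our second result gives the size of $\HH$ (see Theorems \ref{thm:span} and \ref{thm:indep}).

\begin{introthm}\label{intro:basis}
The algebra $\HH$ is a free $K$-module, and the ordered monomials are a basis.
\end{introthm}

Spanning is proved by induction on the length of a diagram in the flat metric. The puncture relation lets us reconnect strands that are caught on the puncture until each of them continues straight ahead. Descending diagrams are used throughout, in the manner of Turaev \cite{Tur88} and Przytycki \cite{Prz92}, and the argument has an algebraic counterpart in the straightening of lattice paths in \cite{BS12}. In the form (\ref{eq:rankone}) below, the puncture relation is of the kind that presents the $q$-rook monoid algebra \cite{HR04} and the mirabolic Hecke algebra \cite{Ros14} as quotients of cyclotomic Hecke algebras.

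\subsection{The elliptic Hall algebra}
The elliptic Hall algebra $\E_{q,t}$ of Burban and Schiffmann \cite{BS12} has generators $u_\xx$ indexed by the nonzero vectors of $\Z^2$. We write $\E$ for the form over $R[t^{\pm1}]$ that they generate, and $d(\xx)$ for the greatest common divisor of the entries of $\xx$. Our main result is the following (see Theorem \ref{thm:iso}).

\begin{introthm}\label{intro:iso}
The assignment $P_\xx\mapsto-\{d(\xx)\}u_\xx$ extends to a $\Z^2$-graded, $\SL_2(\Z)$-equivariant isomorphism of $K$-algebras
\[
\HH\ \cong\ \E[b^{\pm1}].
\]
\end{introthm}

Giving the loop $L$ a value removes the variable $b$ (see Corollary \ref{cor:conj}).

\begin{introthm}\label{intro:conj}
There is a surjective algebra map $H(\Sigma)[t^{\pm1}]\to\E$ with $P_\xx\mapsto-\{d(\xx)\}u_\xx$. Its kernel is generated by the puncture relation and $L-(t/q)\delta$.
\end{introthm}

The existence of such a surjection is Conjecture 1.3 of Morton and Samuelson \cite{MS21}. (The conjecture omits the factor $-\{1\}$ for simple curves, which is forced by $[P_{1,0},P_{0,1}]=\{1\}P_{1,1}$.) They obtained a surjection from a positive subalgebra of $H(\Sigma)$ onto the positive half of $\E_{q,t}$, assuming a statement about double affine Hecke algebras that was later proved by Bittmann, Chandler, Mellit and Novarini \cite{BCMN}. Galashin and Lam \cite{GL23} computed this map on monotone links. It comes from the stable limit of spherical double affine Hecke algebras of Schiffmann and Vasserot \cite{SV11,SV13}, which is constructed only for the positive half. We know of no earlier extension to the whole algebra, and of no description of the kernel.

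There is a parallel story for each fixed $\gl_N$. Varagnolo and Vasserot \cite{VV10} related a quantum Hamiltonian reduction to the spherical double affine Hecke algebra, and Wen \cite{Wen23} proved that their map is an isomorphism for generic parameters. Ben-Zvi, Brochier and Jordan \cite{BBJ18} interpreted the reduction in terms of a marked torus. From \cite{VV10,Wen23} we take the idea of acting on the traces of intertwiners of Etingof and Kirillov \cite{EK94}, and interpolation from the values $t=q^m$ is already used in \cite{EK94}. This is how we prove (\ref{eq:R3}) and the linear independence in Theorem \ref{intro:basis}.

\subsection{Summary}
Section \ref{sec:background} fixes conventions and draws the first consequences of the puncture relation. In Section \ref{sec:span} we show that the ordered monomials span $\HH$. In Section \ref{sec:module} we let $\HH$ act on skeins of the solid torus and finish the proofs of Theorems \ref{intro:relations} and \ref{intro:basis}. Section \ref{sec:hall} contains the comparison with the elliptic Hall algebra.

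\section{Background}\label{sec:background}

\subsection{Notation}
We keep the notation of the introduction, and put $[k]=\{k\}/\{1\}$ and $a=t/q$. The torus is $T^2=\mathbb R^2/\Z^2$ with its flat metric, and $*$ is the image of the origin. From $\kappa_r=s^r(1-t^{-r})(1-a^r)$ we get
\begin{equation}\label{eq:kappa}
\kappa_r/\kappa_1=s^{r-1}(1+t^{-1}+\dots+t^{1-r})(1+a+\dots+a^{r-1}).
\end{equation}
Expanding (\ref{eq:Theta}) gives
\begin{equation}\label{eq:leading}
\Theta_{k\xx}=\frac{\kappa_k}{k\kappa_1}P_{k\xx}+\kappa_1\cdot\bigl(\text{a polynomial in }P_\xx,\dots,P_{(k-1)\xx}\bigr).
\end{equation}
In particular $\Theta_{k\xx}=[k]P_{k\xx}$ when $t=q$, and then (\ref{eq:R1})--(\ref{eq:R3}) are instances of (\ref{eq:closed}).

\subsection{Homflypt skeins}
The algebra $H(F)$ is spanned by oriented link diagrams on $F$, with the blackboard framing. The relations are $T-T^{-1}=\{1\}$, that a positive curl may be replaced by the factor $v^{-1}$, and that a trivial circle may be replaced by $\delta$. In a product the first factor lies above the second. In spanning arguments we ignore framings, since they only contribute powers of $v$.

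Two elementary facts will be used repeatedly. First, switching a crossing changes a diagram by a multiple of a diagram with fewer crossings. Second, call an arc in $F\times I$ \emph{descending} if its height strictly decreases. Two descending arcs with the same endpoints are isotopic if their projections are homotopic relative to the endpoints.

\subsection{The elements $P_\xx$}\label{sec:P}
The closed braids in the annulus span a polynomial algebra $R[P_1,P_2,\dots]$. It is identified with the ring of symmetric functions so that $P_k$ is the power sum $p_k$. In $N$ variables, the closure of an $n$-braid $\beta$ corresponds to the trace $\Tr(\beta\,x^h)$ on $V^{\otimes n}$. Here $V$ is the vector representation of $U_s(\gl_N)$, and $x^h$ acts on a vector of weight $\mu$ by $x^\mu$. See \cite{Tur88,AM98,Luk05,MM08}.

For primitive $\xx$, all closed geodesics of direction $\xx$ that miss $*$ are isotopic in $\Sigma$. We define $P_{k\xx}\in H(\Sigma)$ by placing $P_k$ in a thin annulus along one of them. The linear action of $\SL_2(\Z)$ on $\Sigma$ satisfies $\gamma P_\xx=P_{\gamma\xx}$.

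\begin{lemma}\label{lem:easy}
Relations (\ref{eq:R1}) and (\ref{eq:R2}) hold in $H(\Sigma)$.
\end{lemma}
\begin{proof}
The two elements in (\ref{eq:R1}) can be drawn in disjoint annuli. By \cite[Thm.~4.2]{Mor02}, an arc crossing an annulus above $P_k$ and the same arc below $P_k$ differ by $\{k\}$ times the arc that winds $k$ times around the annulus. As in \cite[\S3.1]{MS17}, this gives $[P_{1,0},P_{0,k}]=\{k\}P_{1,k}$, and the annulus can be chosen to miss $*$. Applying $\SL_2(\Z)$ gives (\ref{eq:R2}) when $\det(\xx,\yy)=-1$. A reflection of $\Sigma$ combined with the reversal of $I$ induces an anti-automorphism of $H(\Sigma)$, which gives the other case.
\end{proof}

\subsection{Hecke algebras}
Let $H_n$ be the Hecke algebra, spanned by $n$-braids and generated by the crossings $T_1,\dots,T_{n-1}$. Let $H'\cong H_{n-1}$ be the subalgebra generated by $T_2,\dots,T_{n-1}$. Write $\e_n\in H_n$ and $\e'\in H'$ for the antisymmetrizing idempotents, on which the generators act by $-s^{-1}$. We need the standard formulas
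\begin{equation}\label{eq:hecke}
H_n=H'+H'T_1H',\qquad [n]\,\e_n=s^{n-1}\e'-[n-1]\,\e'T_1\e'.
\end{equation}

\subsection{The puncture relation}\label{sec:puncture}
Consider $n$ strands running up a square that contains $*$. Let $Z_j$ be the diagram without crossings in which the first $j$ strands pass to the left of $*$ and the others pass to the right. Braids may be placed before and after $Z_j$, and $T_iZ_j=Z_jT_i$ for $i\neq j$. We impose (\ref{eq:puncture}) in every such square in $T^2$, with an arbitrary diagram outside it. These relations span an ideal, because a second link can be moved off the square. The ideal is preserved by $\SL_2(\Z)$ and is homogeneous for the grading by $H_1(\Sigma)=\Z^2$.

Orient the \emph{pole} $\{*\}\times I$ downwards, and tilt it so that it runs alongside the strands, on their left. Tangles can now be composed along the pole. The diagram $Z_0$ becomes the identity and $Z_1$ becomes the positive full twist $X_1$ of the first strand with the pole. For $n=2$ put $X_2=TX_1T$. Then $Z_2=X_1X_2T^{-2}$, the elements $X_1$ and $X_2$ commute, and their sum and product commute with $T$. Since $T\e=-s^{-1}\e$ and $c=sa$,
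\[
(X_1-a)(X_2-a)\,\e=\e\bigl(s^{-2}Z_2-a(1+s^{-2})Z_1+a^2Z_0\bigr)\e
\]
is $a/s$ times the left side of (\ref{eq:puncture}). So the puncture relation is equivalent to
\begin{equation}\label{eq:rankone}
(X_1-a)(X_2-a)(T-s)=0.
\end{equation}

\begin{lemma}\label{lem:quadratic}
The puncture relation has the following consequences in a disc around $*$.
\begin{enumerate}
\item We have $(X_1-a)(X_1-b)=0$, with $b$ as in (\ref{eq:b}).
\item The element $b$ is invertible.
\item Every link in the punctured disc is a $K$-multiple of the empty link.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_k$ be the closure of $X_1^k$ on the right, so that $L_0=\delta$ and $L_1=L$. These loops slide along the pole, so they are central. We have
\[
(X_2-a)(T-s)=-s^{-1}TX_1T^{-1}+s^{-2}TX_1-a(T-s).
\]
Closing the second strand on the right turns this into
\[
-s^{-1}L+s^{-2}v^{-1}X_1-a(v^{-1}-s\delta)=s^{-2}v^{-1}(X_1-b),
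\]
so (1) follows from (\ref{eq:rankone}). Multiplying (1) by $X_1^{k-1}$ and closing gives
\begin{equation}\label{eq:loops}
L_{k+1}-(a+b)L_k+abL_{k-1}=0\qquad(k\in\Z).
\end{equation}
For $k=0$, after eliminating $L$ by (\ref{eq:b}), this reads $b\,(s^{-1}v^{-1}-\delta+aL_{-1})=asv$, which proves (2). By (\ref{eq:loops}) every $L_k$ is now a scalar in $K$.

Finally, the $L_k$ generate the skein of the punctured disc. Indeed, take a point of a diagram next to the outer region, and switch crossings so that its component descends from that point and lies above the others. That component is then some $L_k$, and we induct on the numbers of crossings and components.
\end{proof}

\section{A spanning set for $\HH$}\label{sec:span}

In this section we prove half of Theorem \ref{intro:basis}.

\begin{theorem}\label{thm:span}
The ordered monomials span $\HH$ over $K$.
\end{theorem}

We first treat links that run in a single direction, then study tangles near the puncture, and finally combine the two.

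\subsection{Closed braids}
Let $\xx$ be primitive. The complement in $T^2$ of a closed geodesic of direction $\xx$ missing $*$ is an annulus containing $*$. By an \emph{$\xx$-braid} we mean a closed braid diagram in this annulus that runs in the direction $\xx$ and misses $*$. Every $\xx$-braid with $n$ strands is a closure $\cl(Z_j\beta)$, for some $0\leq j\leq n$ and some $n$-braid $\beta$.

\begin{lemma}\label{lem:hecke}
Let $\phi$ be an $R$-linear map on $H_n$ such that $\phi(gh)=\phi(hg)$ for $g\in H'$ and $h\in H_n$. Suppose that $\phi$ vanishes on $\e_n$ and on each subalgebra generated by all but one of the $T_i$. Then $\phi=0$.
\end{lemma}
\begin{proof}
This is clear for $n=1$. For $n>1$ we have $\phi(H')=0$. Define $\phi'(h)=\phi(T_1h)$ on $H'$. Then $\phi(gT_1h)=\phi'(hg)$ for $g,h\in H'$, so (\ref{eq:hecke}) gives $\phi'(\e')=0$. The other hypotheses also pass to $\phi'$, because $T_1$ commutes with $T_3,\dots,T_{n-1}$, and $T_1h$ omits $T_i$ whenever $i\geq2$ and $h$ omits $T_i$. By induction $\phi'=0$, and so $\phi=0$ by (\ref{eq:hecke}).
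\end{proof}

\begin{proposition}\label{prop:braids}
In $\HH$, every $\xx$-braid is a polynomial in $P_\xx,P_{2\xx},\dots$ over $R[t^{\pm1}]$.
\end{proposition}
\begin{proof}
Let $A$ be the subalgebra of such polynomials. We show that $\cl(Z_j\beta)\in A$ by induction on the number $n$ of strands, and then on $j$. If $j=0$ or $j=n$, the closed braid lies in an annulus that misses $*$, so it is in $A$ by Section \ref{sec:P}.

\smallskip
\noindent\emph{Case 1: $j=1$.} Put $g_i=\cl(\e_nZ_i\e_n)=\cl(Z_i\e_n)$. The puncture relation on strands $i$ and $i+1$ gives $c\,g_{i-1}-[2]g_i+c^{-1}g_{i+1}=0$ for $0<i<n$. Solving this recursion,
\begin{equation}\label{eq:g}
c^{-n}g_n=[n]\,c^{-1}g_1-[n-1]\,g_0.
\end{equation}
Hence $g_1\in A$. Let $\phi(h)$ be the class of $\cl(Z_1h)$ modulo $A$, so that $\phi(\e_n)=0$. Since $H'$ commutes with $Z_1$, we have $\phi(gh)=\phi(hg)$ for $g\in H'$. If a braid $\beta$ omits some $T_i$, then $\cl(Z_1\beta)$ is a product of two $\xx$-braids with fewer strands, so $\phi(\beta)=0$. Lemma \ref{lem:hecke} now shows that $\phi=0$.

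\smallskip
\noindent\emph{Case 2: $j\geq2$.} The puncture relation on strands $j-1$ and $j$ expresses $Z_j(T_{j-1}-s)$ in terms of $Z_{j-1}$ and $Z_{j-2}$. The generators $T_1,\dots,T_{j-1}$ are conjugate in $H_j$, which commutes with $Z_j$. By induction on $j$, it follows that for every braid $\beta$,
\begin{equation}\label{eq:insert}
\cl(Z_jT_i\beta)\equiv s\,\cl(Z_j\beta)\pmod A\qquad(i<j).
\end{equation}

Cut $\cl(Z_j\beta)$ at the $j$ points where it passes to the left of $*$. This leaves $j$ arcs and possibly some closed curves. By a further induction on the number of crossings of $\beta$, we may switch crossings so that the arcs lie one above another, with the closed curves at the bottom. At the cut, insert a $j$-braid that joins the end of each arc to its own beginning, at the level of that arc. By (\ref{eq:insert}) this multiplies the class modulo $A$ by a power of $s$. The new link is a product of at least two $\xx$-braids, each with fewer than $n$ strands, so it lies in $A$.
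\end{proof}

\subsection{Tangles near the puncture}
Let $D$ be a round disc with centre $*$. Mark $n$ inputs and $n$ outputs on $\partial D$, with no input antipodal to an output. Let $\TT$ be the $K$-module of tangle diagrams in $D\setminus\{*\}$ with these endpoints, modulo the skein relations and the puncture relation. A \emph{chord} is a straight segment from an input to an output. A tangle is \emph{layered} if it is a stack of $n$ descending arcs, each in a layer of its own.

Fix an order of the inputs. By switching crossings and using Lemma \ref{lem:quadratic}(3), we see that $\TT$ is spanned by the layered tangles whose layers come in this order. For $n=1$ the descending arcs are the powers of $X_1$. So by Lemma \ref{lem:quadratic}, in each layer we need only two arcs, with any two consecutive winding numbers about $*$. For example, we may use the two arcs without self-crossings.

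\begin{lemma}\label{lem:two}
Let $n=2$ and let $\pi$ be either of the two matchings of inputs with outputs. Then $\TT$ is spanned by those layered tangles, in the given order, that have matching $\pi$ or contain a chord.
\end{lemma}
\begin{proof}
Each of the two chords of the other matching subtends less than a half turn at $*$. So there is a radius $\varrho$ of $D$ that misses both. We measure the winding number of an arc by its intersections with $\varrho$, counting clockwise ones positively.

Let $\TT'$ be the span of the diagrams that miss $\varrho$ or meet it once, clockwise. Switching and smoothing crossings preserve this condition. So $\TT'$ is spanned by layered tangles in which some arc has winding number $0$. Either such a tangle has matching $\pi$, or that arc is isotopic to a chord.

It therefore suffices to show that $\TT=\TT'+K\tau$, where $\tau$ is the layered tangle with matching $\pi$ and both winding numbers $1$. The four endpoints of $\tau$ have different heights, so they can be slid independently along $\partial D\setminus\varrho$. Sliding gives isomorphisms between the modules $\TT$ for different positions of the endpoints, and these preserve $\TT'$. So we may assume that $\varrho$ points to the left, that the inputs are at the bottom and the outputs at the top, and that $\tau=Z_2$.

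Now $\TT$ is spanned by the layered tangles with winding numbers in $\{0,1\}$. These lie in $\TT'$, except for $Z_2$ and one of $Z_2T^{\pm1}$. The puncture relation shows that $Z_2\e=\e Z_2\e$ lies in $\TT'$. Hence $Z_2T^{\pm1}\equiv s^{\pm1}Z_2$ modulo $\TT'$.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $n\geq1$ and let $\pi$ be any matching of inputs with outputs. Then $\TT$ is spanned by the layered tangles with matching $\pi$, together with the tangles in which a chord lies above everything else.
\end{lemma}
\begin{proof}
Lemma \ref{lem:two}, applied to two adjacent layers, lets us interchange their outputs modulo layered tangles that contain a chord. Any matching can be changed into $\pi$ by such interchanges. It remains to treat a layered tangle that contains a chord $\ell$.

Draw each of the other arcs as two radii joined by a path very close to $*$. Choose a line $\ell'$ parallel to $\ell$ that separates $\ell$ from $*$ and from these small paths. Let $G$ be the part of $D$ on the same side of $\ell'$ as $\ell$. The diagram in $G$ consists of $\ell$ and some number $j$ of radial segments. So it has $j+1$ arcs, but only $j$ endpoints on $\ell'$.

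Consequently every diagram in $G$ with these endpoints has an arc with both ends on $\partial D$. By induction on the number of crossings, our diagram is a combination of diagrams in which such an arc is descending and lies above the rest. Since $G$ is convex and misses $*$, this arc is isotopic to a chord.
\end{proof}

\subsection{All links}
The \emph{length} of a diagram is the total Euclidean length of its curves.

\begin{definition}
Let $\xx_1,\dots,\xx_n$ be primitive vectors, with $n\geq 0$. Let $D$ be a disc about $*$ of radius $r<\min_i 1/(2|\xx_i|)$, and let $0<\eta\ll r$. For each $i$, choose a closed geodesic of direction $\xx_i$ passing within $\eta$ of $*$, in general position, and let $\sigma_i$ be its part outside $D$. A link is \emph{polygonal of weight} $\sum|\xx_i|$ if it consists of the segments $\sigma_i$, each in a layer of its own, and an arbitrary tangle in $D\setminus\{*\}$.
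\end{definition}

We may decrease $r$ and $\eta$ by an isotopy. In particular, a product of polygonal links is polygonal, and the weights add. Only finitely many weights lie below any given bound.

\begin{lemma}\label{lem:tight}
A diagram of length $l$ is a linear combination of polygonal links of weight at most $l$.
\end{lemma}
\begin{proof}
Smoothing a crossing does not increase length, so we may induct on the number of crossings and then on the number of components. Let $p$ be a point of the diagram closest to $*$. It is not a crossing. Translating the whole diagram so that $p$ moves straight towards $*$ is an isotopy in $\Sigma$. So we may assume that the diagram misses an open disc about $*$ of arbitrarily small radius $\epsilon$, and that $p$ is on its boundary.

Switch crossings so that the component $C$ through $p$ descends from $p$ and lies above the other components. It is enough to show that $C$ is polygonal, of weight at most its length $l_C$. Now $C$ is a descending arc closed up by a vertical segment on the boundary of the small disc. Hence its isotopy class depends only on the based homotopy class of its projection.

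Lift the projection to $\mathbb R^2$, extend its ends to the nearby lattice points, and pull it tight, treating all lattice points as obstacles. The result is a polygonal path with primitive edges, of length at most $l_C+2\epsilon$. The projection is homotopic to a path that follows these edges and winds around the vertices. The height decreases along this path, so each edge occupies its own layer, and $C$ is polygonal. Since the set of weights is discrete, the weight is at most $l_C$ when $\epsilon$ is small.
\end{proof}

\begin{proposition}\label{prop:straighten}
Modulo the $K$-span $F_{<w}$ of the diagrams of length less than $w$, every polygonal link of weight $w$ is a $K$-linear combination of ordered monomials.
\end{proposition}
\begin{proof}
Fix the vectors $\xx_i$ and the radius $r$, and take $\eta$ small in terms of them. Write $\hat\xx=\xx/|\xx|$. The segment $\sigma_i$ has length $|\xx_i|-2r+O(\eta)$. It ends at an input of $D$ near $-r\hat\xx_i$ and begins at an output near $r\hat\xx_i$. We say that both points have \emph{direction} $\xx_i$, and we call an arc in $D$ \emph{bent} if its two ends have different directions.

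By shrinking a tangle towards $*$, we can draw it with length arbitrarily close to $2r$ per arc. A bent chord has length $r|\hat\xx_i+\hat\xx_j|+O(\eta)$, and $|\hat\xx_i+\hat\xx_j|<2$. Therefore:
\begin{itemize}
\item[($\dagger$)] If the tangle in $D$ is a stack in which one layer is a bent chord, then the link lies in $F_{<w}$.
\end{itemize}

\noindent\emph{Step 1: removing bent arcs.} We claim that $\TT$ is spanned by the stacks in ($\dagger$) and by layered tangles with no bent arc. We prove this by induction on $n$, using only that each direction has as many inputs as outputs. Apply Lemma \ref{lem:chord} with a matching $\pi$ that preserves directions. The layered tangles with matching $\pi$ have no bent arc. In the other tangles, either the top chord is bent, or the inductive hypothesis applies to the tangle below it. This proves the claim.

So we may assume that the tangle is layered, that each arc has a single direction, and that no arc crosses itself.

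\smallskip
\noindent\emph{Step 2: reordering layers inside $D$.} Consider two adjacent layers with directions $\xx\neq\yy$. Each of the two arcs joins nearly antipodal points and passes to one side of $*$. We show that the layers can be interchanged modulo $F_{<w}$.

If their endpoints alternate on $\partial D$, the arcs can be drawn with one crossing. Smoothing it gives two disjoint bent arcs. These cut off disjoint discs from $D$, each meeting $\partial D$ in less than a semicircle. One of the discs misses $*$, so its arc is isotopic to a chord, and ($\dagger$) applies.

If the endpoints do not alternate, then $\yy=-\xx$. The arcs can be drawn either disjointly, or with two crossings that bound a bigon around $*$. Smoothing either crossing splits off a small bent arc without crossings, which is isotopic to a chord. Again ($\dagger$) applies.

\smallskip
\noindent\emph{Step 3: reordering layers outside $D$.} Consider two segments in adjacent layers with directions $\xx\neq\yy$. If $\yy=-\xx$ they are disjoint. Otherwise, smoothing one of their crossings creates two corners. These can be cut off within the slab occupied by the two layers, which saves a length bounded below independently of $\eta$. So the smoothed link is in $F_{<w}$, and these layers can also be interchanged.

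\smallskip
By Steps 2 and 3 we may sort the layers, both inside and outside $D$, according to the chosen order of their directions. The link is then an ordered product of $\xx$-braids, one for each direction $\xx$ that occurs. Proposition \ref{prop:braids} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
By Lemma \ref{lem:tight}, polygonal links span $\HH$, and $F_{<w}$ lies in the span of those of weight less than $w$. The set of weights is well ordered, so the theorem follows from Proposition \ref{prop:straighten} by induction on the weight. The case of weight $0$ is Lemma \ref{lem:quadratic}(3).
\end{proof}

\section{Skeins of the solid torus as modules over $\HH$}\label{sec:module}

We now construct enough $\HH$-modules to determine the commutator in (\ref{eq:R3}) and to separate the ordered monomials.

\subsection{The action}
Let $N\geq3$ be odd, and put $\rho_i=(N+1)/2-i$. Let $\Lambda_N$ be the ring of symmetric Laurent polynomials in $x_1,\dots,x_N$ over $\C(s)$, and let $\tau_i$ be the shift $x_i\mapsto qx_i$. The first Macdonald operators are
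\[
M^{\pm}=\sum_{i=1}^N A_i^\pm\tau_i^{\pm1},\qquad A_i^\pm=\prod_{j\neq i}f\bigl((x_i/x_j)^{\pm1}\bigr),\qquad f(u)=\frac{t^{1/2}u-t^{-1/2}}{u-1}.
\]
Only integer powers of $t$ occur, because $N$ is odd. For dominant $\lambda\in\Z^N$, the Macdonald polynomial $\mathcal P_\lambda(x;q,t)=\mathcal P_\lambda(x;q^{-1},t^{-1})$ is an eigenvector of $M^\pm$ with eigenvalue $\sum_i(q^{\lambda_i}t^{\rho_i})^{\pm1}$ \cite[Ch.~VI, \S4]{Mac95}.

We use the ribbon category of finite-dimensional weight modules over $U_s(\gl_N)$, with simple objects $V_\mu$. Colouring links by the vector representation $V$ respects the skein relations, with $v=s^{-N}$. We recall two standard formulas. The double braiding on $V_\mu\otimes V$ acts on the summand $V_{\mu+\varepsilon_i}$ by $q^{\mu_i-i+1}$. A meridian coloured by $V$, with linking number $\pm1$, acts on a strand coloured by $V_\mu$ by $\sum_iq^{\pm(\mu_i+\rho_i)}$.

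Let $m\geq2$, and let $U$ be the simple module of highest weight $(m-1)(N-1,-1,\dots,-1)$. Its zero weight space is one-dimensional.

\begin{theorem}[{Etingof and Kirillov \cite[\S4]{EK94}}]\label{thm:EK}
The space $\Hom(V_\mu,V_\mu\otimes U)$ is one-dimensional if $\mu=\lambda+(m-1)\rho$ with $\lambda$ dominant, and is zero otherwise. For suitably normalized generators $\Phi_\lambda$, the traces $\varphi_\lambda=\Tr(\Phi_\lambda x^h)$ satisfy $\varphi_\lambda/\varphi_0=\mathcal P_\lambda(x;q,q^m)$.
\end{theorem}

The formula is stated in \cite{EK94} for partitions, and extends to all dominant $\lambda$ by tensoring with powers of the determinant.

\begin{proposition}\label{prop:action}
The algebra $\HH$ acts on $\Lambda_N$ so that
\begin{equation}\label{eq:spec}
v=s^{-N},\qquad t=q^m,\qquad b=q^{m(1-N)},
\end{equation}
$P_{k,0}$ is multiplication by $p_k=\sum_ix_i^k$ for $k\neq0$, and $P_{0,\pm1}$ is $M^\mp$.
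\end{proposition}
\begin{proof}
Take a solid torus bounded by $T^2$, with longitude $(1,0)$ and meridian $(0,1)$. Let $S$ be its skein module of ribbon graphs coloured by $U_s(\gl_N)$-modules, with one strand coloured by $U$ leaving through $*$. (See \cite{GJS23} for such skein modules.) Cutting along a meridian disc presents $S$ as the span of the morphisms $\Phi\colon W\to W\otimes U$, modulo sliding morphisms around the core. By semisimplicity,
\[
S=\bigoplus_\mu\Hom(V_\mu,V_\mu\otimes U).
\]
So by Theorem \ref{thm:EK} the map $\Phi\mapsto\Tr(\Phi x^h)/\varphi_0$ is an isomorphism $S\to\Lambda_N$. A link in $\Sigma\times I$ acts on $S$: we colour it by $V$, add the pole coloured by $U$ and oriented upwards, and attach $T^2\times I$ as a collar.

We check the puncture relation in the form (\ref{eq:rankone}), with $a=q^{m-1}$. The downward pole has colour $U^*=V_\nu$, where $\nu=(m-1)(1,\dots,1,1-N)$. We have
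\[
V_\nu\otimes V=V_{\nu+\varepsilon_1}\oplus V_{\nu+\varepsilon_N},\qquad
V_{\nu+\varepsilon_N}\otimes V=V_{\nu+\varepsilon_1+\varepsilon_N}\oplus V_{\nu+2\varepsilon_N}.
\]
On the first two summands $X_1$ acts by $a$ and $q^{m(1-N)}$, and on the third $X_2$ acts by $a$. Hence the image of $(X_1-a)(X_2-a)$ lies in $V_{\nu+2\varepsilon_N}$. This module does not occur in $V_\nu\otimes\bigwedge^2V$, which is the image of $T-s$. So (\ref{eq:rankone}) holds. The element $b$ acts on the simple module $U^*$ by a scalar, and Lemma \ref{lem:quadratic}(1) shows that this scalar is $q^{m(1-N)}$.

The closure of a braid $\beta$ along the longitude sends $\Phi$ to $\beta\otimes\Phi$, and so multiplies the trace by $\Tr(\beta x^h)$. By Section \ref{sec:P}, $P_{k,0}$ acts by $p_k$ for $k>0$. Replacing $V$ by $V^*$ gives the case $k<0$. Finally, $P_{0,\pm1}$ shrinks to a meridian having linking number $\mp1$ with the core. For $\mu=\lambda+(m-1)\rho$ we have $q^{\mu_i+\rho_i}=q^{\lambda_i}t^{\rho_i}$, so $P_{0,\pm1}$ and $M^\mp$ agree on the basis $\mathcal P_\lambda$.
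\end{proof}

\begin{lemma}\label{lem:dense}
A nonzero element of $K$ remains nonzero under (\ref{eq:spec}) if $N$ is large enough and $m$ is large enough in terms of $N$.
\end{lemma}
\begin{proof}
After clearing denominators, the element is a finite combination of monomials $s^iv^jt^kb^l$. Such a monomial becomes the power of $s$ with exponent
\[
(i-jN)+2m\bigl(k+l(1-N)\bigr).
\]
For large $N$, the pairs $(i-jN,\,k+l(1-N))$ that occur are distinct. For large $m$, the exponents are then distinct.
\end{proof}

\subsection{The remaining commutation relation}

\begin{theorem}\label{thm:theta}
Relation (\ref{eq:R3}) holds in $\HH$.
\end{theorem}
\begin{proof}
By the action of $\SL_2(\Z)$ we may take $\xx=(1,0)$ and $\yy=(0,-1)$. Draw $P_{0,-1}$ and $P_{k,1}$ as geodesics in general position. Switching their $k$ crossings one at a time writes the commutator as a combination of diagrams in which exactly one crossing is smoothed.

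Each of the two geodesics meets the horizontal circle through that crossing only there, one going down and one going up. So the smoothed diagram misses this circle. The linear form $(\xi,\zeta)\mapsto\xi-\zeta/2$ is positive on both $(0,-1)$ and $(k,1)$, so the diagram is a closed braid in the complementary annulus. By Proposition \ref{prop:braids},
\[
[P_{0,-1},P_{k,1}]=Q(P_{1,0},P_{2,0},\dots)
\]
for some polynomial $Q$ over $R[t^{\pm1}]$.

We find $Q$ by acting on $\Lambda_N$. By (\ref{eq:R2}), $P_{k,1}$ acts by
\[
[p_k,M^-]/\{k\}=s^{-k}\sum_jx_j^kA_j^-\tau_j^{-1}.
\]
For $i\neq j$ the operators $A_i^+\tau_i$ and $x_j^kA_j^-\tau_j^{-1}$ commute: in either order, the factors that involve both $x_i$ and $x_j$ contribute $f(x_i/x_j)f(qx_i/x_j)$. For the terms with $i=j$, put
\[
g(u)=\frac{(1-cu)(1-c^{-1}u)}{(1-su)(1-s^{-1}u)}=1+\frac{\kappa_1}{\{1\}}\Bigl(\frac1{1-su}-\frac1{1-s^{-1}u}\Bigr)
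\]
and $B_i^\pm=\prod_{j\neq i}g(s^{\mp1}x_j/x_i)$. The identity $f(u^{-1})f(u/q)=g(u/s)$ gives $A_i^\pm\,\tau_i^{\pm1}(A_i^\mp)=B_i^\pm$. Hence $[P_{0,-1},P_{k,1}]$ acts as multiplication by
\begin{equation}\label{eq:diag}
\sum_ix_i^k\bigl(s^kB_i^+-s^{-k}B_i^-\bigr).
\end{equation}
On the other hand, the series (\ref{eq:Theta}) acts as multiplication by $\prod_ig(zx_i)$. Its partial fraction expansion in $z$ is
\[
\prod_ig(zx_i)=1+\frac{\kappa_1}{\{1\}}\sum_i\Bigl(\frac{B_i^+}{1-szx_i}-\frac{B_i^-}{1-s^{-1}zx_i}\Bigr).
\]
Since $\kappa_1\neq0$ for $m\geq2$, the element $\{1\}\Theta_{k,0}$ also acts by (\ref{eq:diag}).

The power sums $p_1,\dots,p_N$ are algebraically independent. So for large $N$ and all $m\geq 2$, the polynomials $Q$ and $\{1\}\Theta_{k,0}$ have the same coefficients after the specialization (\ref{eq:spec}). By Lemma \ref{lem:dense} they are equal.
\end{proof}

\begin{remark}
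The case $k=2$ can be checked by hand. The two smoothings are $\cl(Z_0T^{\pm1})$ and $\cl(Z_1T^{\mp1})$. In the notation of (\ref{eq:g}), their sum is $[2](P_\xx^2-g_0-g_1)$, where $g_0=(P_\xx^2-P_{2\xx})/2$ and $[2]g_1=(c+c^{-1})g_0$. This equals
\[
\tfrac12\kappa_1P_\xx^2+\tfrac12([2]+c+c^{-1})P_{2\xx}=\Theta_{2\xx}.
\]
\end{remark}

\subsection{Linear independence}

\begin{theorem}\label{thm:indep}
The ordered monomials in $\HH$ are linearly independent over $K$.
\end{theorem}
\begin{proof}
Let $\mathcal O\subset\C(s,t)$ be the ring of functions that are regular at $t=q^m$ for every $m\geq1$. By (\ref{eq:kappa}), each $\kappa_k/\kappa_1$ is a unit of $\mathcal O$. A primitive vector off the axes is the sum of two shorter vectors that form a basis of $\Z^2$. So (\ref{eq:R2}) with $k=1$ expresses each $P_\xx$ with $\xx$ primitive in terms of $P_{\pm1,0}$ and $P_{0,\pm1}$. Then (\ref{eq:R3}) and (\ref{eq:leading}) do the same for $P_{k\xx}$, by induction on $k$. Fix such an expression, with coefficients in $\mathcal O$, for every nonzero $\xx$.

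Substituting $p_{\pm1}$ and $M^\mp$ into it gives a difference operator $P_\xx^N(t)$, with coefficients in $\mathcal O\otimes_{\C(s)}\C(s,x_1,\dots,x_N)$. For $m\geq2$, the element $P_\xx$ acts on $\Lambda_N$ by $P_\xx^N(q^m)$.

We next compute these operators at $t=q$. Put
\[
E_{k,l}=\sum_is^{-kl}x_i^k\tau_i^{-l},\qquad \Delta=(x_1\cdots x_N)^{(1-N)/2}\prod_{i<j}(x_i-x_j).
\]
The $E_\xx$ satisfy (\ref{eq:closed}), and so they satisfy (\ref{eq:R1})--(\ref{eq:R3}) with $t=q$. Also $M^\mp=\Delta^{-1}E_{0,\pm1}\Delta$ when $t=q$. It follows that $P^N_\xx(q)=\Delta^{-1}E_\xx\Delta$ for all $\xx$.

Expand a product $E_{\xx_1}\cdots E_{\xx_r}$, with $r\leq N$, in the basis $\prod_ix_i^{k_i}\tau_i^{-l_i}$. Each term has at most $r$ nonzero pairs $(k_i,l_i)$. The terms with exactly $r$ are the arrangements of the multiset $\{\xx_1,\dots,\xx_r\}$, and they have nonzero coefficients. So the ordered monomials in the $P_\xx^N(q)$ with at most $N$ factors are linearly independent over $\C(s)$.

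For any finite set of such monomials in the $P_\xx^N(t)$, some maximal minor of the matrix of coefficients is therefore a nonzero element of $\mathcal O$. Hence they remain independent at $t=q^m$ for all large $m$. They are then also independent as operators on $\Lambda_N$. This is because distinct shifts restrict to distinct ring homomorphisms $\Lambda_N\to\C(s,x_1,\dots,x_N)$, and these are linearly independent by Dedekind's lemma.

Now suppose that a $K$-linear combination of ordered monomials vanishes in $\HH$. We have shown that its coefficients vanish under (\ref{eq:spec}) for all large odd $N$ and all $m$ large in terms of $N$. By Lemma \ref{lem:dense} they are zero.
\end{proof}

\section{The elliptic Hall algebra}\label{sec:hall}

We recall the presentation of Burban and Schiffmann, with their parameters $\sigma,\bar\sigma$ equal to $q,t^{-1}$ as in \cite{MS17}. Put
\[
\alpha_r=(1-q^r)(1-t^{-r})(1-q^{-r}t^r)/r=-\{r\}\kappa_r/r.
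\]

\begin{definition}
The algebra $\E_{q,t}$ over $\C(s,v,t)$ has generators $u_\xx$, for $\xx\in\Z^2\setminus\{0\}$, and the following relations.
\begin{enumerate}
\item If $\xx$ and $\yy$ are collinear, then $[u_\xx,u_\yy]=0$.
\item If $\xx$ and $\yy$ are not collinear, $\xx$ is primitive, and the triangle with vertices $0,\xx,\xx+\yy$ has no interior lattice point, then
\[
[u_\yy,u_\xx]=\operatorname{sign}(\det(\xx,\yy))\,\theta_{\xx+\yy}/\alpha_1.
\]
\end{enumerate}
Here $1+\sum_{k\geq1}\theta_{k\xx}z^k=\exp\bigl(\sum_{r\geq1}\alpha_ru_{r\xx}z^r\bigr)$ for primitive $\xx$. We let $\E$ be the $R[t^{\pm1}]$-subalgebra generated by the $u_\xx$.
\end{definition}

We need one fact about this algebra. For a suitable order on the primitive vectors, the ordered monomials in the $u_\xx$ span $\E_{q,t}$. This combines the convex path bases of the two halves with the decomposition of $\E_{q,t}$ as their product \cite[\S\S5--6]{BS12}; see also \cite[\S1.1]{SV13}.

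\begin{theorem}\label{thm:iso}
The assignment $u_\xx\mapsto-P_\xx/\{d(\xx)\}$ extends to a $\Z^2$-graded, $\SL_2(\Z)$-equivariant isomorphism of $K$-algebras $\E[b^{\pm1}]\to\HH$.
\end{theorem}
\begin{proof}
Let $\mathbb F$ be the fraction field of $K$. We first check the defining relations in $\mathbb F\otimes_K\HH$. Relation (1) is (\ref{eq:R1}). The assignment sends $\alpha_ru_{r\xx}$ to $\kappa_rP_{r\xx}/r$ for primitive $\xx$, and so it sends $\theta_{k\xx}/\alpha_1$ to $-\Theta_{k\xx}/\{1\}$. Thus relation (2) becomes
\begin{equation}\label{eq:translated}
[P_\xx,P_\yy]=\operatorname{sign}(\det(\xx,\yy))\,\{d(\yy)\}\,\Theta_{\xx+\yy}.
\end{equation}
Put $k=|\det(\xx,\yy)|$. By Pick's formula, $k=d(\yy)+d(\xx+\yy)-1$. The numbers $d(\yy)$ and $d(\xx+\yy)$ are coprime divisors of $k$, so their product is at most $k$. Hence one of them is $1$ and the other is $k$. If $d(\yy)=k$, then (\ref{eq:translated}) is an instance of (\ref{eq:R2}). If $d(\xx+\yy)=k$, it is an instance of (\ref{eq:R3}), after interchanging $\xx$ and $\yy$ if necessary.

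We obtain an algebra map $\mathbb F\otimes\E_{q,t}\to\mathbb F\otimes_K\HH$. By Theorem \ref{intro:basis} it carries the spanning family of ordered monomials to a basis, so it is an isomorphism. The same theorem shows that $\HH$ embeds in $\mathbb F\otimes_K\HH$ as the $K$-subalgebra generated by the $P_\xx$. This subalgebra is the image of $\E[b^{\pm1}]$. The grading and the action of $\SL_2(\Z)$ are respected on generators.
\end{proof}

\begin{corollary}\label{cor:conj}
The quotient of $H(\Sigma)[t^{\pm1}]$ by the puncture relation and the relation $L=(t/q)\delta$ is isomorphic to $\E$, by $P_\xx\mapsto-\{d(\xx)\}u_\xx$.
\end{corollary}
\begin{proof}
By (\ref{eq:b}) we have $b-v^2t=sv\bigl(L-(t/q)\delta\bigr)$. So the quotient is $\HH/(b-v^2t)$, which is $\E$ by Theorem \ref{thm:iso}.
\end{proof}

\begin{remark}
When $t=q$, both relations of Corollary \ref{cor:conj} hold once the puncture is filled in. The resulting map $\E/(t-q)\to H(T^2)$ takes ordered monomials to ordered monomials. These form a basis of $H(T^2)$ by \cite{Prz92,MS17}, so the map is an isomorphism, and it is the one found by Morton and Samuelson. More generally, since $\HH$ is free over $K$, the ordered monomials remain a basis when $s,v,t,b$ are given any nonzero complex values with $s$ not a root of unity.
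\end{remark}

\end{document}
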